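\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\Eseq}{\mathcal E^{\mathsf{seq}}}
\newcommand{\Enp}{\mathcal E^{\mathsf{np}}}
\newcommand{\EKR}{\mathcal E^{\mathsf{KR}}}
\newcommand{\BKR}{\mathcal B^{\mathsf{KR}}}
\newcommand{\VKR}{\mathcal V^{\mathsf{KR}}}
\newcommand{\hH}{\widehat H}
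\newcommand{\hP}{\widehat P}
\newcommand{\D}{\mathsf D}
\newcommand{\fd}{\mathfrak d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp Risk Equivalence between RKHS Regression and Sequence Models
for General Spectral Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Cheng, Chen and Lin recently showed that a kernel spectral algorithm with a
Lipschitz filter has asymptotically the same risk as the corresponding Gaussian
sequence estimator, provided three scale conditions hold. We prove finite-sample
comparisons that give their conclusions under weaker hypotheses and extend to
discontinuous filters. For every smooth filter, every kernel bounded by
$\kappa^2$ and every target, the square roots of the two risks differ in mean
square by at most $C\kappa^2/(n\lambda)$ times the sequence risk of ridge
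regression. This bound is optimal. For kernel ridge regression it follows that
risk equivalence holds uniformly over kernels and targets if and only if
$n\lambda\to\infty$. For gradient flow the same statement is false, and the bound
identifies the obstruction. A second bound applies to Borel filters and settles
the case of hard spectral cutoff under a condition on a window of optimal width
around the threshold. As an application, under eigenvalue decay of order $\beta$,
Pinsker's minimax constant is valid for all bounded kernels exactly when the
source exponent exceeds $1-1/\beta$.
\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent pairs $(x_i,y_i)$ from the model
\[
 y=f^*(x)+\varepsilon,\qquad x\sim\mu,\qquad
 \E[\varepsilon\mid x]=0,\qquad \E[\varepsilon^2\mid x]=\sigma^2 .
\]
A kernel spectral algorithm estimates $f^*$ by applying a filter
$\varphi_\lambda$ to the empirical covariance operator of a kernel $k$ with
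$k(x,x)\le\kappa^2$. Let $\lambda_j$ be the population eigenvalues, let $f_j^*$
be the coefficients of the target, and put $q_\lambda(t)=t\varphi_\lambda(t)$ and
$\psi_\lambda=1-q_\lambda$. In the sequence model
$z_j=f_j^*+\sigma n^{-1/2}\xi_j$ with standard Gaussian $\xi_j$, the shrinkage
rule $q_\lambda(\lambda_j)z_j$ has risk
\[
 \Eseq=\sum_j\psi_\lambda(\lambda_j)^2(f_j^*)^2+\frac{\sigma^2}{n}\cN_q,
 \qquad \cN_q=\sum_jq_\lambda(\lambda_j)^2 .
\]
\emph{Risk equivalence} means that the risk $\Enp(X)$ of the kernel estimator,
given the design $X$, equals $(1+o(1))\Eseq$ in probability or in expectation.
It determines the learning curve together with its leading constant.

Li, Cheng, Chen and Lin \cite[Theorems 3.1 and 3.2]{LCCL} proved risk equivalence
for Lipschitz filters of residual order $\rho$. Write $\cN_1$ for the effective
dimension, $\cL_\lambda$ for the maximal leverage, $\ell=\log(e+\cN_1)$, and
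$\mathcal S=\sum_j(\lambda/(\lambda_j+\lambda))^{\min(2\rho,1)}(f_j^*)^2$.
Their hypotheses are equivalent to
\begin{equation}\label{eq:old}
 \frac{\cN_1}{\cN_q}\sqrt{\frac{\cL_\lambda\ell}{n}}\to0,\qquad
 \frac{\cL_\lambda\ell^3\mathcal S}{\cN_q}\to0,\qquad
 \frac{\cL_\lambda}{n}\log\Bigl(e+\frac{n}{\lambda\cN_q}\Bigr)\to0,
\end{equation}
where the last is needed only in expectation. Discontinuous filters are left open
there.

The simplest statement one could hope for is that equivalence holds for every
filter, bounded kernel and target once $n\lambda\to\infty$. We show that this is
true for ridge regression and false in general, and we find the correction. Let
$\EKR$ be the sequence risk of ridge regression at the same $\lambda$. For every
smooth filter, Theorem~\ref{thm:smooth} gives
\begin{equation}\label{eq:headline}
 \E\Bigl(\sqrt{\Enp(X)}-\sqrt{\Eseq}\Bigr)^2\le C\,\frac{\kappa^2}{n\lambda}\,\EKR
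 \qquad\text{whenever } \kappa^2/n\le\lambda\le\lambda_1 .
\end{equation}
There is no logarithm and no condition on the eigenvalue decay, the
eigenfunctions or the smoothness of the target. For ridge regression
$\EKR=\Eseq$, so all of \eqref{eq:old} reduces to $n\lambda\to\infty$. For
filters of higher qualification the right-hand side of \eqref{eq:headline} can
exceed $\Eseq$. Proposition~\ref{prop:lower} shows that an error of this size
does occur.

We also prove a version in terms of $\cL_\lambda$, which reaches far below
$\lambda=1/n$, and a version for Borel filters in which the error is governed by
the oscillation of the filter near each eigenvalue. They imply the equivalence
theorems of \cite{LCCL} (Corollary~\ref{cor:lip}) and give equivalence for hard
spectral cutoff (Corollary~\ref{cor:cutoff}). They also extend the Pinsker
theorem of \cite{LCCL} from $s\ge1$ to the exact range of source exponents
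(Theorem~\ref{thm:pinsker}).

The gain comes from not estimating the difference between the empirical and
population filters in operator norm. This difference is only applied to
deterministic vectors, so second moments suffice. The variance is compared one
population eigenvector at a time, and a stability argument converts the
in-sample bias into the prediction bias.

\subsection{Related work}

\subsubsection{Learning curves of spectral algorithms}
Besides \cite{LCCL}, exact learning curves for analytic filters under power-law
decay appear in \cite{LGSL}. Deterministic equivalents are known for ridge
regression \cite{CM,MS}, for analytic filters \cite{Cheng}, and for continuous
filters in the proportional regime \cite{SKD}. These allow an effective dimension
comparable to $n$, which we do not, but they need concentration or independence
properties of the features. Bounds that hold up to constant factors are given in
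\cite{LLS,LLXH,KFBLW}, the last of which covers principal component regression
with sub-Gaussian design.

\subsubsection{Ridge regression with random design}
Hsu, Kakade and Zhang \cite{HKZ} showed that covariance estimation has a
second-order effect in upper bounds for ridge regression. Mourtada and Rosasco
\cite{MR} obtained upper bounds with the factor $1+\kappa^2/(n\lambda)$ from
exchangeability and the Sherman--Morrison formula. Their bounds involve $\cN_1$
and the penalized approximation error, and so do not identify the risk. We use
their two tools, the stability argument of \cite{BE}, and a successive
replacement of sample points by multiples of the covariance in the spirit of
\cite{CM}.

\subsubsection{Operator perturbation theory}
Factoring a divided difference is a standard device in the theory of double
operator integrals \cite{BS}. It is applied to spectral filters in
\cite{LCCL,KFBLW}. Our bound for Borel filters is a localized analogue, for a
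fixed vector, of the modulus-of-continuity estimates of Aleksandrov and Peller
\cite{AP}. Its proof uses a Davis--Kahan argument \cite{DK} at each dyadic scale.

\section{Preliminaries}

\subsection{Kernel operators}
Let $k$ be a measurable kernel with separable RKHS $\cH$, and write
$k_x=k(x,\cdot)$. Let $S:\cH\to L^2(\mu)$ be the embedding, $T=S^*S$ and
$L=SS^*$. The positive eigenvalues of $L$ are $\lambda_1\ge\lambda_2\ge\cdots$,
with orthonormal eigenfunctions $e_j$. The vectors $u_j=\lambda_j^{-1/2}S^*e_j$
are orthonormal eigenvectors of $T$, and we use the representatives
$e_j=\lambda_j^{-1/2}u_j$. Give $\mathbb R^n$ the norm
$\norm a_n^2=n^{-1}\sum_ia_i^2$. Let $S_Xh=(h(x_i))_i$, $T_X=S_X^*S_X$ and
$L_X=S_XS_X^*$. For a function $g$ put $g_X=(g(x_i))_i$ and
$\norm g_n=\norm{g_X}_n$. Norms without a subscript are those of $\cH$ or
$L^2(\mu)$, or operator norms.

\begin{assumption}[Model]\label{ass:model}
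The data follow the model of the introduction with $\sigma^2>0$, we have
$\sup_xk(x,x)\le\kappa^2$, and $f^*\in\overline{\operatorname{Ran}L}$. Moreover
$0<\lambda\le\lambda_1$.
\end{assumption}

This assumption is in force throughout. Its last part is automatic for a fixed
nonzero kernel as $\lambda\to0$.

\subsection{Spectral algorithms and the sequence model}
The estimator is $\varphi(T_X)S_X^*y$, where we drop the index $\lambda$ from
$\varphi$, $q$ and $\psi$. Its conditional risk is
$\Enp(X)=\mathsf B_X+\mathsf V_X$, with
\[
 \mathsf B_X=\norm{S\varphi(T_X)S_X^*f^*_X-f^*}^2,\qquad
 \mathsf V_X=\frac{\sigma^2}{n}\Tr\bigl(T\varphi(T_X)^2T_X\bigr).
\]
The sequence risk is $\Eseq=\cB+\cV$, with $\cB=\norm{\psi(L)f^*}^2$ and
$\cV=\sigma^2\cN_q/n$. Put
\[
 r(t)=\frac{\lambda}{t+\lambda},\qquad \tau(t)=-\log r(t),\qquad r_j=r(\lambda_j).
\]
For ridge regression $\psi=r$, so its sequence risk is $\EKR=\BKR+\VKR$ with
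\[
 \BKR=\norm{r(L)f^*}^2,\qquad \VKR=\frac{\sigma^2}{n}\sum_j(1-r_j)^2 .
\]

\subsection{Leverage}
Let $\cN_1(t)=\sum_j\lambda_j/(\lambda_j+t)$ and
$\cL_t=\esssup_x\norm{(T+t)^{-1/2}k_x}^2$. We abbreviate $\cN_1=\cN_1(\lambda)$
and define
\[
 \epsilon=\sqrt{\frac{\cL_\lambda}{n}},\qquad
 \Lambda=\int_\lambda^\infty\cL_t\,\frac{dt}{t},\qquad
 \cK=\min\Bigl\{(t/\lambda)^2:\ t\ge\lambda,\
   100\,\cL_t\log(e\kappa^2/\lambda)\le n\Bigr\}.
\]
Since $\lambda\cL_\lambda/t\le\cL_t\le\min(\cL_\lambda,\kappa^2/t)$ for
$t\ge\lambda$, the integrated leverage $\Lambda$ satisfies
\[
 \tfrac12\le\cN_1\le\cL_\lambda\le\Lambda
 \le\cL_\lambda\log\frac{e\kappa^2}{\lambda\cL_\lambda}\le\frac{\kappa^2}{\lambda}.
\]
In particular, $\cK=1$ and $\Lambda\le n/12$ both hold if
\begin{equation}\label{eq:logcond}
 100\,\cL_\lambda\log(e\kappa^2/\lambda)\le n .
\end{equation}

\section{Main Results}

\subsection{Risk comparison}
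We measure the discrepancy between the two models by
\[
 \Delta=\Bigl|\sqrt{\Enp(X)}-\sqrt{\Eseq}\Bigr| .
\]
If $\E\Delta^2\le\delta^2\Eseq$, then
$\E|\Enp(X)-\Eseq|\le(2\delta+\delta^2)\Eseq$ by Cauchy--Schwarz. We say that
\emph{risk equivalence holds} if $\E\Delta^2=o(\Eseq)$. This gives equivalence
both in probability and in expectation. The constants in the theorems below
depend only on the filter constants, so the kernel, the design distribution and
the target may all vary with $n$.

\subsection{Filter assumptions}
Put $F(t)=(t+\lambda)\varphi(t)$. The upper bounds use the following conditions
only on $[0,\kappa^2]$.

\begin{definition}
Let $A\ge1$ and $0<\rho\le1$. A filter is
\begin{itemize}
\item \emph{smooth} if $\psi=\Psi\circ r$, where $\Psi\in C^2[0,1]$, $\Psi(1)=1$
 and $\norm{\Psi'}_\infty+\norm{\Psi''}_\infty\le A$, with $\varphi(0)$ defined
 by continuity;
\item \emph{admissible} if it is Borel and $|F-1|\le Ar^\rho$;
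\item \emph{Lipschitz} if $0\le q\le1$, and $F$ and $r^{-\rho}\psi$ are bounded
 by $A$ and $A$-Lipschitz as functions of $\tau$.
\end{itemize}
\end{definition}

The Lipschitz class is that of \cite[Assumption 2]{LCCL}, where a residual order
above one can always be lowered to one. An admissible filter satisfies
$|q|\le(A+1)(1-r)$ and $|\psi|\le(A+1)r^\rho$, but it need not be continuous. We
describe its regularity by
\[
 \omega_\eta(t)=\sup\bigl\{|F(t')-F(t)|:\ |\tau(t')-\tau(t)|\le\eta\bigr\},
 \qquad 0<\eta\le1 .
\]
The identity $F-1=(r-\psi)/(1-r)$, used for $\tau\ge1$, shows that a Lipschitz
filter is admissible, with a larger constant, and that
\begin{equation}\label{eq:lipmod}
 \omega_\eta\le C\eta\,r^\rho .
\end{equation}

\subsection{Risk equivalence}

\begin{theorem}[Smooth filters]\label{thm:smooth}
Let the filter be smooth.
\begin{enumerate}
\item[(i)] If $n\lambda\ge\kappa^2$, then
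 $\E\Delta^2\le C\dfrac{\kappa^2}{n\lambda}\,\EKR$.
\item[(ii)] If $\Lambda\le n/12$, then
 $\E\Delta^2\le C\dfrac{\cL_\lambda}{n}\bigl(\VKR+\cK\,\BKR\bigr)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Kernel ridge regression]\label{cor:krr}
For kernel ridge regression and $n\lambda\ge\kappa^2$,
\[
 \sup\ \E\Bigl|\frac{\Enp(X)}{\Eseq}-1\Bigr|\le C\sqrt{\frac{\kappa^2}{n\lambda}},
\]
where $C$ is absolute and the supremum runs over all $(k,\mu,f^*,\sigma)$ that
satisfy Assumption~\ref{ass:model}. If $n\lambda/\kappa^2\not\to\infty$, then even
$\sup|\E\,\Enp(X)/\Eseq-1|$ does not tend to zero.
\end{corollary}

For an admissible filter put $w=r^\rho\log(e/r)$ and
$\Omega_j=\epsilon+\sup_{\epsilon\le\eta\le1}(\epsilon/\eta)\,\omega_\eta(\lambda_j)$,
and define
\[
 \cI_V=\frac{\sigma^2}{n}\sum_j(1-r_j)^2\Omega_j^2,\qquad
 \cI_B=\epsilon^2\Bigl(\norm{w(L)f^*}
   +\int_\epsilon^1\norm{\omega_\eta(L)f^*}\frac{d\eta}{\eta^2}\Bigr)^2 .
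\]

\begin{theorem}[General filters]\label{thm:general}
Let $\Lambda\le n/12$.
\begin{enumerate}
\item[(i)] For an admissible filter, $\E\Delta^2\le C(\cI_V+\cK\,\cI_B)$.
\item[(ii)] For a Lipschitz filter we also have, with $\ell$ and $\mathcal S$ as
 in \eqref{eq:old},
 \[
  \E\Delta^2\le C\epsilon^2\bigl(\VKR+\cK\,\ell^2\mathcal S
     +\cK\log^2(e/\epsilon)\,\cB\bigr).
 \]
\end{enumerate}
\end{theorem}

For example, a H\"older bound $\omega_\eta\le C\eta^br^\rho$ with $0<b<1$ gives
$\E\Delta^2\le C\epsilon^{2b}(\VKR+\cK\norm{w(L)f^*}^2)$.

\begin{theorem}[Conditional risk]\label{thm:cond}
Suppose only that $\cL_\lambda\le n/12$. There is an event $\mathcal G$ with
$\PP(\mathcal G^c)\le8\cN_1e^{-n/(10\cL_\lambda)}$ such that the bounds of
Theorems~\ref{thm:smooth}(ii) and~\ref{thm:general} hold for
$\E[\one_{\mathcal G}\Delta^2]$, with $\cK$ replaced by $1$.
\end{theorem}

\begin{corollary}\label{cor:lip}
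For a Lipschitz filter, suppose that
\[
 \cL_\lambda\ell=o(n),\qquad
 \frac{\cL_\lambda}{n}\bigl(\VKR+\ell^2\mathcal S\bigr)=o(\Eseq).
\]
Then $\Enp(X)/\Eseq\to1$ in probability, and also in $L^1$ if \eqref{eq:logcond}
holds. For $\kappa$ and $1/\sigma$ bounded, the first two conditions in
\eqref{eq:old} imply the displayed hypotheses, and the third then implies
\eqref{eq:logcond} for large $n$.
\end{corollary}

\subsection{Optimality of the conditions}

\begin{proposition}\label{prop:lower}
Let the filter be admissible on $[0,\infty)$. There are $M_0,c>0$, depending only
on $A$ and $\rho$, with the following property. For all $M\ge M_0$ and
$p\in[8/n,1]$ there are a design distribution and a kernel of rank two with
\[
 \lambda_1=M\lambda,\qquad \frac1{2p}\le\cL_\lambda\le\frac2p,\qquad
 \frac{M\lambda}{p}\le\kappa^2\le\frac{2M\lambda}{p},
\]
such that every multiple $f^*$ of $e_1$ satisfies
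$\E\mathsf B_X\ge c\,\epsilon^2\BKR$.
\end{proposition}

Take a smoothed cutoff and a fixed $M$ with $\psi(M\lambda)=0$. Then $\cB=0$ and
$\kappa^2/(n\lambda)\asymp\epsilon^2$. Letting $\sigma\downarrow0$ shows that
Theorem~\ref{thm:smooth}(i) is attained up to a constant. If $np\to\infty$, the
variances are equivalent by Proposition~\ref{prop:var}. In this family risk
equivalence therefore holds \emph{if and only if} $\epsilon^2\BKR=o(\Eseq)$.

For gradient flow take $M=\log n$, $p=n^{-1/2}$, $f^*=e_1$ and $\sigma=1$. Then
$n\lambda/\kappa^2\to\infty$ and $\Eseq=O(1/n)$, but
$\E\mathsf B_X\gtrsim n^{-1/2}/\log^2n$. Thus Corollary~\ref{cor:krr} does not
extend to gradient flow.

\subsection{Verifying the scale conditions}
Let $\mathcal F_s(R)=\{L^{s/2}h:\norm h\le R\}$, and consider a fixed kernel with
\begin{equation}\label{eq:poly}
 \lambda_j\asymp j^{-\beta},\qquad \cL_t\lesssim t^{-\alpha},\qquad
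 \beta>1,\quad 1/\beta\le\alpha\le1 .
\end{equation}
The leverage bound always holds with $\alpha=1$. It holds with $\alpha=1/\beta$
when the eigenfunctions are uniformly bounded.

\begin{corollary}\label{cor:poly}
Assume \eqref{eq:poly}. Let the filter be Lipschitz and let $\lambda\to0$.
\begin{enumerate}
\item[(i)] If $\min(s,2\rho)>\alpha-1/\beta$ and $n\lambda^\alpha\to\infty$, then
 risk equivalence holds uniformly over $\mathcal F_s(R)$.
\item[(ii)] For $0<s\le\alpha-1/\beta$, the conclusion of (i) fails for a smoothed
 cutoff and some kernel satisfying \eqref{eq:poly}.
\item[(iii)] If $(f_j^*)^2\asymp j^{-1-s\beta}$ with $0<s<2\rho$, then risk
 equivalence holds whenever $n\lambda/\log(1/\lambda)\to\infty$.
\end{enumerate}
\end{corollary}

For $\alpha=1/\beta$, part (i) covers every $s>0$ and the whole range
$\cN_1=o(n)$. In \cite{LCCL}, part (i) is obtained for $\alpha\in\{1/\beta,1\}$
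and $\lambda\asymp n^{-\theta}$ with $\theta<1/\alpha$.

\section{Applications}

\subsection{Examples of spectral filters}
The following filters are smooth:
\begin{itemize}
\item ridge regression and its $\nu$-fold iterate, $\Psi(r)=r$ and
 $\Psi(r)=r^\nu$;
\item gradient flow, $\Psi(r)=e^{1-1/r}$;
\item gradient descent with $m\ge3$ steps of size $1/(m\lambda)\le\kappa^{-2}$,
 for which $\psi(t)=(1-t/(m\lambda))_+^m$ and $A$ does not depend on $m$;
\item generalized ridge regression, $\Psi(r)=r^\nu/(r^\nu+(1-r)^\nu)$ with
 $\nu\ge2$;
\item smoothed cutoffs $q(t)=\chi(t/\lambda)$, where $\chi\in C^2$ increases from
 $0$ to $1$ on $[1,2]$ and is constant elsewhere.
\end{itemize}
In the first three cases $q\ge1-r$, so $\cV\ge\VKR$. If $f^*\in\cH$, then
$\BKR\le\lambda\norm{f^*}_\cH^2$, and Theorem~\ref{thm:smooth}(i) gives
\[
 \frac{\E\Delta^2}{\Eseq}\le C\Bigl(\frac{\kappa^2}{n\lambda}
   +\frac{\kappa^2\norm{f^*}_\cH^2}{\sigma^2\sum_j(1-r_j)^2}\Bigr).
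\]
For these algorithms, risk equivalence thus holds for every bounded kernel of
infinite rank and every $f^*\in\cH$ whenever $\lambda\to0$ and
$n\lambda\to\infty$.

\subsection{Hard spectral cutoff}
The filter $q(t)=\one\{t\ge\lambda\}$ is admissible with $A=2$ and $\rho=1$. Let
$W_\eta=\{j:|\lambda_j-\lambda|\le\eta\lambda\}$ and
$N_L(t)=\#\{j:\lambda_j\ge t\}$.

\begin{corollary}\label{cor:cutoff}
Consider hard spectral cutoff.
\begin{enumerate}
\item[(i)] If $\Lambda\le n/12$, then for all $\eta\in(0,1]$,
\[
 \E\Delta^2\le C\Bigl[\sum_{j\in W_\eta}\Bigl(\frac{\sigma^2}{n}+\cK(f_j^*)^2\Bigr)
 +\frac{\epsilon^2}{\eta^2}\VKR
 +\cK\epsilon^2\Bigl(\frac1\eta+\log\frac1\epsilon\Bigr)^2\norm{w(L)f^*}^2\Bigr].
\]
\item[(ii)] Assume \eqref{eq:poly}, $N_L(t)\sim Dt^{-1/\beta}$ as $t\downarrow0$,
 and $(f_j^*)^2\asymp j^{-1-s\beta}$ with $s>\alpha-1/\beta$. Then risk
 equivalence holds whenever $\lambda\to0$ and $n\lambda^\alpha\to\infty$.
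\end{enumerate}
\end{corollary}

Suppose that \eqref{eq:logcond} holds and $\VKR+\norm{w(L)f^*}^2=O(\Eseq)$. By
(i), equivalence holds as soon as
$\sum_{j\in W_\eta}(\sigma^2/n+(f_j^*)^2)=o(\Eseq)$ for some $\eta\le1$ with
$\epsilon/\eta\to0$. A window with $\eta=O(\epsilon)$ is not enough; see
Appendix~\ref{app:lower}. The block model of \cite[Section 5.4]{LCCL}, where
equivalence fails numerically, violates the window condition.

\subsection{Pinsker minimax constant}
Let the noise be $N(0,\sigma^2)$ and independent of the design. Let
$\mathfrak R_n$ be the minimax risk over $\mathcal F_s(R)$ among all estimators.
With $\gamma=s\beta$, put
\[
 \lambda^*=\Bigl(\frac{\sigma^2D\gamma}{nR^2(\gamma+1)(\gamma+2)}\Bigr)^{\frac{\beta}{\gamma+1}},
 \qquad
 C_{\mathsf{Pin}}=\bigl(R^2(\gamma+1)\bigr)^{\frac1{\gamma+1}}
 \Bigl(\frac{\sigma^2D\gamma}{\gamma+2}\Bigr)^{\frac{\gamma}{\gamma+1}} .
\]

\begin{theorem}\label{thm:pinsker}
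Assume \eqref{eq:poly} and $N_L(t)\sim Dt^{-1/\beta}$. If $s>\alpha-1/\beta$, then
$n^{\gamma/(\gamma+1)}\mathfrak R_n\to C_{\mathsf{Pin}}$, and the filter
$q(t)=(1-(\lambda^*/t)^{s/2})_+$ attains this limit. If $0<s\le\alpha-1/\beta$,
there is a bounded kernel satisfying the same assumptions for which
$\liminf n^{\gamma/(\gamma+1)}\mathfrak R_n>C_{\mathsf{Pin}}$.
\end{theorem}

The constant is that of Pinsker \cite{Pinsker}, and the case $s\ge1$ is
\cite[Theorem 4.2]{LCCL}. The threshold $\alpha-1/\beta$ is familiar from upper
bounds on rates \cite{ZLL}.

\section{Conclusion}
Over the class of bounded kernels, the error of the sequence approximation for
smooth filters is $\kappa^2/(n\lambda)$ times the ridge risk, and no smaller bound
holds. A jump in the filter costs, in addition, the signal and noise within
relative distance about $\sqrt{\cL_\lambda/n}$ of the jump.

Three questions remain. We have not been able to remove the factor $\cK$ from the
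bias bounds. It equals one under \eqref{eq:logcond}, and it is at most
polylogarithmic under \eqref{eq:poly} when $n\lambda^\alpha\ge1$. We do not claim
that the logarithms in Theorem~\ref{thm:general} are optimal. Finally, our bounds
do not cover a regularization parameter chosen from the responses.

\appendix

\section{Empirical Operator Control}\label{app:control}

Replacing $k$ by $k/\lambda$ and $\varphi(t)$ by $\lambda\varphi(\lambda t)$
changes neither the risks nor $\epsilon$, $\Lambda$ and $\cK$. In
Appendices~\ref{app:control}--\ref{app:bias} we therefore take $\lambda=1$. Put
$k_i=k_{x_i}$, $H=T+I$, $\hH=T_X+I$ and $K_X=\norm{H^{1/2}\hH^{-1/2}}^2$. For
$g\in L^2(\mu)$ let
\[
 \D g=S_X^*g_X-S^*g,\qquad \fd(g)=\norm{\hH^{-1/2}\D g}.
\]
Thus $\D g$ is a centered average of the vectors $g(x_i)k_i$, and
$(T_X-T)v=\D Sv$ for $v\in\cH$.

\begin{lemma}[Expected resolvent]\label{lem:resolvent}
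If $2\Lambda\le m\le n$, then
\[
 \E\Bigl(I+\frac1n\sum_{i\le m}k_i\otimes k_i\Bigr)^{-1}
 \preceq\Bigl(I+\frac{m-2\Lambda}{n}\,T\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\theta(z)=\esssup_x\langle k_x,(I+zT)^{-1}k_x\rangle$. Then
$\theta(z)=\cL_{1/z}/z$ for $z>0$, so $\int_0^1\theta=\Lambda$. Define $z_0=0$,
$c_i=1/(n+\theta(z_{i-1}))$ and $z_i=z_{i-1}+c_i$. If $M\succeq I+z_{i-1}T$ is
independent of $x_i$, the Sherman--Morrison formula gives
\begin{align*}
 \E_{x_i}\Bigl(M+\frac{k_i\otimes k_i}{n}\Bigr)^{-1}
 &=M^{-1}-\E_{x_i}\frac{M^{-1}k_i\otimes M^{-1}k_i}{n+\langle k_i,M^{-1}k_i\rangle}\\
 &\preceq M^{-1}-c_iM^{-1}TM^{-1}\preceq(M+c_iT)^{-1}.
\end{align*}
Apply this for $i=1,\dots,m$ with
$M=I+z_{i-1}T+n^{-1}\sum_{i<j\le m}k_j\otimes k_j$. The expectation in the lemma
is then at most $(I+z_mT)^{-1}$.

It remains to bound $z_m$ from below. The trace of $T(I+zT)^{-1}$ is at most
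$\theta(z)$, so $T\preceq\theta(z)(I+zT)$. As $c_i\theta(z_{i-1})\le1$, we get
$I+z_iT\preceq2(I+z_{i-1}T)$. Hence $\theta\ge\theta(z_{i-1})/2$ on
$[z_{i-1},z_i]$. Since $z_m\le1$,
\[
 m=\sum_ic_i\bigl(n+\theta(z_{i-1})\bigr)\le nz_m+2\Lambda. \qedhere
\]
\end{proof}

We use the intrinsic Bernstein inequality \cite[Theorem 7.7.1]{Tropp}, which
passes to compact operators by finite-rank compression. It states that for
independent centered self-adjoint $Y_i$ with $\norm{Y_i}\le b$ and
$\sum\E Y_i^2\preceq V$,
\[
 \PP\Bigl(\lambda_{\max}\Bigl(\sum Y_i\Bigr)\ge a\Bigr)
 \le\frac{4\Tr V}{\norm V}\exp\Bigl(\frac{-a^2/2}{\norm V+ab/3}\Bigr)
 \quad\text{for }a\ge\norm V^{1/2}+b/3 .
\]
For $t\le\lambda_1$ take $Y_i=(T+t)^{-1/2}(T-k_i\otimes k_i)(T+t)^{-1/2}$,
$b=\cL_t$, $V=m\cL_tT(T+t)^{-1}$ and $a=m/2$. This gives
\begin{equation}\label{eq:bern}
 \PP\Bigl(t+\frac1m\sum_{i\le m}k_i\otimes k_i\not\succeq\frac{T+t}{2}\Bigr)
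 \le8\cN_1(t)e^{-m/(10\cL_t)} .
\end{equation}
If $m<6\cL_t$, the right-hand side exceeds one, so no restriction on $m$ is needed.

\begin{lemma}\label{lem:design}
Let $g\in L^2(\mu)$.
\begin{enumerate}
\item[(a)] $\E\fd(g)^2\le\kappa^2\norm g^2/n$.
\item[(b)] If $\Lambda\le n/12$, then $\E\fd(g)^2\le12\epsilon^2\norm g^2$.
\item[(c)] If $n\ge2$, then $\E K_X\le C\cK$ and
 $\E[K_X\fd(g)^2]\le C\cK\epsilon^2\norm g^2$.
\item[(d)] The event $\mathcal G=\{K_X\le2\}$ satisfies
 $\PP(\mathcal G^c)\le8\cN_1e^{-n/(10\cL_\lambda)}$ and
 $\E[\one_{\mathcal G}\fd(g)^2]\le2\epsilon^2\norm g^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\fd(g)\le\norm{\D g}$. Part (d) follows from
\eqref{eq:bern} and $\E\norm{H^{-1/2}\D g}^2\le\epsilon^2\norm g^2$.

For (b) and (c), split the indices into sets $I_1,I_2$ of size at least $n/3$.
Write $\D=\D_1+\D_2$ accordingly, and put
$\hH_a=I+n^{-1}\sum_{i\in I_a}k_i\otimes k_i\preceq\hH$. Then
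\[
 \fd(g)^2\le2\norm{\hH_2^{-1/2}\D_1g}^2+2\norm{\hH_1^{-1/2}\D_2g}^2,
\]
and in each term the operator is independent of the vector.

If $\Lambda\le n/12$, Lemma~\ref{lem:resolvent} gives
$\E\hH_a^{-1}\preceq6H^{-1}$. Hence
\[
 \E\norm{\hH_2^{-1/2}\D_1g}^2
 \le\frac{|I_1|}{n^2}\int g(x)^2\langle k_x,\E\hH_2^{-1}k_x\rangle\,d\mu
 \le\frac{6|I_1|\cL_\lambda}{n^2}\norm g^2,
\]
and (b) follows.

Let $K_a=\norm{H^{1/2}\hH_a^{-1/2}}^2\ge K_X$. By independence,
\[
 \E\bigl[K_X\norm{\hH_2^{-1/2}\D_1g}^2\bigr]
 \le\E K_2^2\cdot\E\norm{H^{-1/2}\D_1g}^2\le\E K_2^2\cdot\epsilon^2\norm g^2 .
\]
So it suffices to show $\E K_a^2\le Ct^2$ for $t=\sqrt{\cK}$. We always have
$K_a\le1+\lambda_1$, which settles the case $t>\lambda_1$. Otherwise apply
\eqref{eq:bern} to the points in $I_a$. Outside the exceptional event,
$\hH_a\succeq H/(6t)$. By the definition of $\cK$,
\[
 \E K_a^2\le36t^2+(1+\kappa^2)^2\cdot8\kappa^2(e\kappa^2)^{-10/3}\le Ct^2. \qedhere
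\]
\end{proof}

\section{Variance Comparison}

Let $\Delta_V=|\sqrt{\mathsf V_X}-\sqrt{\cV}|$.

\begin{proposition}\label{prop:var}
Suppose that $\E\fd(g)^2\le\bar\epsilon^2\norm g^2$ for all $g$, where
$\bar\epsilon\ge\epsilon$. For a smooth filter,
$\E\Delta_V^2\le C\bar\epsilon^2\VKR$. For an admissible filter,
$\E\Delta_V^2\le C\cI_V$ provided that $\bar\epsilon^2\le12\epsilon^2\le1$.
\end{proposition}

\begin{proof}
Put $d_j(t)=|t-\lambda_j|/(1+t)=|r(t)/r_j-1|$. We first find $a_j,b_j$ with
\begin{equation}\label{eq:phidiff}
 |\varphi(t)-\varphi(\lambda_j)|\le r_j\bigl(a_j+b_jd_j(t)\bigr).
\end{equation}
For a smooth filter,
$\varphi=r\int_0^1\Psi'(\vartheta r+1-\vartheta)\,d\vartheta$ is Lipschitz in
$r$, so $a_j=0$ and $b_j=C$ will do. For an admissible filter,
\[
 |\varphi(t)-\varphi(\lambda_j)|/r_j\le(A+1)d_j(t)+|F(t)-F(\lambda_j)| .
\]
Let $\delta=|\tau(t)-\tau(\lambda_j)|$, so that $d_j(t)\ge\min(\delta,1)/2$. The
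last term is at most $\Omega_j\max(1,\delta/\epsilon)$ if $\delta\le1$, and at
most $2A$ otherwise. So we may take $a_j=\Omega_j$ and $b_j=C\Omega_j/\epsilon$.

Let $\nu_j$ be the spectral measure of $T_X$ at $u_j$. Since
$(T_X-\lambda_j)u_j=\sqrt{\lambda_j}\,\D e_j$,
\[
 \int t\,d\nu_j=\lambda_j\norm{e_j}_n^2,\qquad
 \int t\,d_j(t)^2\,d\nu_j\le\int\frac{(t-\lambda_j)^2}{1+t}\,d\nu_j
 =\lambda_j\fd(e_j)^2 .
\]
We have $n\mathsf V_X/\sigma^2=\sum_j\lambda_j\int t\varphi(t)^2d\nu_j$. Replacing
$\varphi(t)$ by $\varphi(\lambda_j)$ in this sum gives
$Y=\sum_jq(\lambda_j)^2\norm{e_j}_n^2$. By the triangle inequality,
\eqref{eq:phidiff} and $\lambda_jr_j=1-r_j$,
\[
 \Bigl(\sqrt{n\mathsf V_X/\sigma^2}-\sqrt Y\Bigr)^2
 \le2\sum_j(1-r_j)^2\bigl(a_j^2\norm{e_j}_n^2+b_j^2\fd(e_j)^2\bigr).
\]
The expectation of the right-hand side is at most
$2\sum_j(1-r_j)^2(a_j^2+b_j^2\bar\epsilon^2)$.

Finally, $Y$ is the empirical mean of $\sum_jq(\lambda_j)^2e_j(x)^2$. This
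function has mean $\cN_q$ and is at most
$C\sum_j(1-r_j)e_j(x)^2\le C\cL_\lambda$. If $\cN_q=0$ then $Y=0$. Otherwise
\[
 \E\bigl(\sqrt Y-\sqrt{\cN_q}\bigr)^2\le\frac{\operatorname{Var}Y}{\cN_q}
 \le C\epsilon^2\le4C\epsilon^2\sum_j(1-r_j)^2,
\]
because $r_1\le1/2$. Adding the two estimates proves both claims.
\end{proof}

\section{Bias Comparison}\label{app:bias}

Write $f=f^*$ and
\[
 u=\varphi(T_X)S_X^*f_X-\varphi(T)S^*f .
\]
Then $\mathsf B_X=\norm{Su-\psi(L)f}^2$. The triangle inequality in
$\mathbb R^2$ gives
\begin{equation}\label{eq:split}
 \Delta^2\le\Delta_V^2+\norm{Su}^2 .
\end{equation}
The map $f\mapsto u$ is bounded from $L^2(\mu)$ to $L^2(\PP;\cH)$. In bounding
$\E\norm{Su}^2$ we may thus assume that $f$ is a finite combination of the $e_j$.
For a random $v\in\cH$ put $\norm v_*^2=\E[K_X\norm{\hH^{1/2}v}^2]$, so that
$\E\norm{Su}^2\le\norm u_*^2$.

\subsection{A perturbation identity}
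Let $q^{[1]}(t,y)=(q(t)-q(y))/(t-y)$, with arbitrary values for $t=y$. For a
finite measure $\nu$, let $S_\nu$ be the embedding of $\cH$ in $L^2(\nu)$ and
$T_\nu=S_\nu^*S_\nu$.

\begin{lemma}\label{lem:identity}
Let $\nu,\nu'$ be finite measures, and let $e\in L^2(\nu)\cap L^2(\nu')$ satisfy
$S_\nu S_\nu^*e=ye$. If $y>0$, suppose that $e$ is the representative
$v=S_\nu^*e/y\in\cH$. Then
\[
 \varphi(T_{\nu'})S_{\nu'}^*e-\varphi(T_\nu)S_\nu^*e
 =q^{[1]}(T_{\nu'},y)(S_{\nu'}^*-S_\nu^*)e .
\]
\end{lemma}

\begin{proof}
If $y>0$, the left-hand side is $(q(T_{\nu'})-q(y))v$, and
$(S_{\nu'}^*-S_\nu^*)e=(T_{\nu'}-y)v$. If $y=0$, then $S_\nu^*e=0$, the vector
$S_{\nu'}^*e$ is orthogonal to $\ker T_{\nu'}$, and $q^{[1]}(t,0)=\varphi(t)$ for
$t>0$.
\end{proof}

Taking $\nu=\mu$ and the empirical measure as $\nu'$, we obtain
\begin{equation}\label{eq:u}
 u=\sum_jf_j^*\,q^{[1]}(T_X,\lambda_j)\,\D e_j .
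\end{equation}
For ridge regression $q^{[1]}(t,y)=r(t)r(y)$, and \eqref{eq:u} reads
\begin{equation}\label{eq:ridge}
 \hH^{-1}S_X^*f_X-H^{-1}S^*f=\hH^{-1}\D\,r(L)f .
\end{equation}

\subsection{Smooth filters}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Expand $\Psi'(r)=\sum_{m\ge0}c_m\cos(\pi mr)$ on $[0,1]$. Parseval's identity for
$\Psi''$ and Cauchy--Schwarz give $\sum|c_m|\le A$. Moreover
\[
 (1+t)q^{[1]}(t,y)
 =r(y)\int_0^1\Psi'\bigl(\vartheta r(t)+(1-\vartheta)r(y)\bigr)d\vartheta .
\]
By the addition formula for the cosine, there is a positive measure $\Pi$ of mass
at most $2A$ such that
\begin{equation}\label{eq:factor}
 (1+t)q^{[1]}(t,y)=\int a_\xi(t)b_\xi(y)\,d\Pi(\xi),\qquad
 |a_\xi|\le1,\quad|b_\xi|\le r .
\end{equation}
Together with \eqref{eq:u}, this gives
\begin{equation}\label{eq:insample}
 \norm{\hH^{1/2}u}\le\int\fd\bigl(b_\xi(L)f\bigr)\,d\Pi(\xi).
\end{equation}
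Minkowski's inequality and Lemma~\ref{lem:design}(c) yield
$\norm u_*^2\le C\cK\epsilon^2\BKR$. With \eqref{eq:split},
Lemma~\ref{lem:design}(b) and Proposition~\ref{prop:var}, this proves (ii).

For (i), put $\epsilon_0^2=\kappa^2/n\le1$. Since
$\norm u_n\le\norm{\hH^{1/2}u}$, \eqref{eq:insample} and
Lemma~\ref{lem:design}(a) give
\begin{equation}\label{eq:train}
 (\E\norm u_n^2)^{1/2}\le2A\epsilon_0\norm{r(L)f}.
\end{equation}
Let $h^X=\varphi(T_X)S_X^*f_X$. Let $h^-$ and $T^-$ be obtained from $h^X$ and
$T_X$ by deleting the first sample point and keeping the weights $1/n$. Apply
Lemma~\ref{lem:identity} to the eigencomponents of $f_X$ under $L_X$, with the
uniform measure on the sample indices as $\nu$ and its restriction to
$\{2,\dots,n\}$ as $\nu'$. By \eqref{eq:factor},
\[
 h^X-h^-=\frac1n\int\bigl[b_\xi(L_X)f_X\bigr]_1\,
   (T^-+I)^{-1}a_\xi(T^-)k_1\,d\Pi(\xi).
\]
Exchangeability gives
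$\E[b_\xi(L_X)f_X]_1^2=\E\norm{b_\xi(L_X)f_X}_n^2\le\E\norm{r(L_X)f_X}_n^2$. By
\eqref{eq:ridge},
\[
 r(L_X)f_X=f_X-S_X\hH^{-1}S_X^*f_X=(r(L)f)_X-S_X\hH^{-1}\D\,r(L)f .
\]
Hence $(\E\norm{r(L_X)f_X}_n^2)^{1/2}\le(1+\epsilon_0)\norm{r(L)f}$, and
\begin{equation}\label{eq:stab}
 (\E\norm{h^X-h^-}^2)^{1/2}\le\frac{4A\kappa}{n}\norm{r(L)f}.
\end{equation}
Now replace $x_1$ by an independent copy $x_1'$. Call the new design $X'$ and the
corresponding error $u'$. Then $\E\norm{Su}^2=\E u(x_1')^2$ and
$\E u'(x_1')^2=\E\norm u_n^2$. The two designs have the same $h^-$, so
\[
 |u(x_1')-u'(x_1')|\le\kappa\norm{h^X-h^-}+\kappa\norm{h^{X'}-h^-}.
\]
By \eqref{eq:train} and \eqref{eq:stab},
\[
 (\E\norm{Su}^2)^{1/2}\le(2A\epsilon_0+8A\epsilon_0^2)\norm{r(L)f}
 \le10A\epsilon_0\norm{r(L)f}.
\]
Proposition~\ref{prop:var} with $\bar\epsilon=\epsilon_0$ completes the proof.
\end{proof}

\subsection{Admissible filters}
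Let $\mathcal J_m$ be the family of intervals $[i2^{-m},(i+1)2^{-m})$, $i\ge0$.
For $J\in\mathcal J_m$, let $J^*$ be the union of $J$ and its neighbours, and put
$r_J=e^{-\inf J}$. Write $f_J=\one_J(\tau(L))f$ and $\hP_U=\one_U(\tau(T_X))$.
For $g\in L^2(\mu)$ let $h_g=H^{-1}S^*g$.

\begin{lemma}[Separated spectral sets]\label{lem:dk}
Let $J\in\mathcal J_m$ with $m\ge2$, and let $d(t)$ be the distance from $r(t)$
to the interval $e^{-J}$. Let $\phi$ be a bounded Borel function that vanishes
where $\tau(t)\in J^*$, and let $g=g_J$. Then
\[
 \norm{\phi(T_X)h_g}_*\le C\sqrt{\cK}\,\epsilon\,\norm g
   \sup_{\tau(t)\notin J^*}\frac{r_J|\phi(t)|}{d(t)} .
\]
Moreover, $d(t)\ge c\,2^{-m}\max(r(t),r_J)$ for $\tau(t)\notin J^*$, with an
absolute $c>0$.
\end{lemma}

\begin{proof}
Let $z$ be the midpoint of $e^{-J}$ and $\varrho=r_J(1-e^{-2^{-m}})/2$ its
half-length. If $\tau(t)\notin J^*$, then $r(t)$ differs from every point of
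$e^{-J}$ by a factor of at least $e^{2^{-m}}$. This gives the last claim, and
also $d(t)\ge2e^{-2^{-m}}\varrho\ge\varrho$. Note that $|r(t)-z|=\varrho+d(t)$.

Iterate the identity
$\phi(T_X)v=\phi(T_X)(\hH^{-1}-z)^{-1}[(\hH^{-1}-H^{-1})v+(H^{-1}-z)v]$, in which
the inverse is taken on the support of $\phi$. Since
$\norm{(H^{-1}-z)^lh_g}\le\varrho^l\norm{h_g}$, the remainder tends to zero, and
\[
 \phi(T_X)h_g=\sum_{l\ge0}\phi(T_X)(\hH^{-1}-z)^{-l-1}
   (\hH^{-1}-H^{-1})(H^{-1}-z)^lh_g .
\]
The resolvent identity gives
$\norm{\hH^{1/2}(\hH^{-1}-H^{-1})v}=\fd(SH^{-1}v)$. For $v=(H^{-1}-z)^lh_g$, the
function $SH^{-1}v=[r(r-z)^l(1-r)](L)g$ is deterministic and has norm at most
$r_J\varrho^l\norm g$. Since $\varrho^l/(\varrho+d)^{l+1}\le2^{-l}/d$,
Lemma~\ref{lem:design}(c) and summation over $l$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
By \eqref{eq:split}, Lemma~\ref{lem:design}(b) and Proposition~\ref{prop:var}, it
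suffices to prove $\norm u_*^2\le C\cK\cI_B$. Put $G=F(T_X)-F(T)$. As
$\varphi=Fr$, \eqref{eq:ridge} gives
\[
 u=F(T_X)\hH^{-1}\D\,r(L)f+Gh_f .
\]
The first term has $\norm\cdot_*$ at most $C\sqrt{\cK}\epsilon\norm{r(L)f}$, and
$r\le w$.

Let $m_1$ be the largest integer with $2^{2-m_1}\ge\epsilon$. Then $m_1\ge3$ and
$\epsilon2^{m_1}\ge1$. For $J\in\mathcal J_m$ with parent
$J'\in\mathcal J_{m-1}$, put $U_J=(J')^*\setminus J^*$. Telescoping over the
levels gives
\begin{equation}\label{eq:whitney}
 Gh_f=\sum_{J\in\mathcal J_2}\hP_{(J^*)^c}Gh_{f_J}
 +\sum_{m=3}^{m_1}\sum_{J\in\mathcal J_m}\hP_{U_J}Gh_{f_J}
 +\sum_{J\in\mathcal J_{m_1}}\hP_{J^*}Gh_{f_J}.
\end{equation}
For every constant $c_J$,
\begin{equation}\label{eq:center}
 Gh_{f_J}=(F-c_J)(T_X)h_{f_J}-h_{(F-c_J)(L)f_J}.
\end{equation}

\emph{First sum.} Take $c_J=1$. Since $\rho\le1$, we have
$r_Jr^\rho/\max(r,r_J)\le r_J^\rho$. Lemma~\ref{lem:dk}, applied to both terms of
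\eqref{eq:center}, bounds the summand by
$C\sqrt{\cK}\epsilon\,r_J^\rho\norm{f_J}$. By Cauchy--Schwarz and
$\sum_J(1+\inf J)^{-2}<\infty$, we have
$\sum_Jr_J^\rho\norm{f_J}\le C\norm{w(L)f}$.

\emph{Second sum.} Let $o_J$ be the oscillation of $F$ over
$\{t:\tau(t)\in(J')^*\}$, and let $c_J$ be a value of $F$ on that set.
Lemma~\ref{lem:dk} bounds the summand by
$C\sqrt{\cK}\epsilon2^mo_J\norm{f_J}$. For fixed $m$, each point lies in at most
six of the sets $U_J$, and the projections $\hP_{U_J}$ commute with $\hH$. The
squared norms therefore add up to a factor six. Also
$o_J\le2\omega_{2^{2-m}}(t)$ whenever $\tau(t)\in J$. So level $m$ contributes at
most
\begin{equation}\label{eq:level}
 C\sqrt{\cK}\,\epsilon\,2^m\norm{\omega_{2^{2-m}}(L)f}.
\end{equation}

\emph{Third sum.} Here $\norm{\hH^{1/2}\hP_{J^*}}\le Cr_J^{-1/2}$, and
$\norm{h_g}\le r_J^{1/2}\norm g$ when $g=g_J$. So \eqref{eq:center} gives
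$\norm{\hH^{1/2}\hP_{J^*}Gh_{f_J}}\le Co_J\norm{f_J}$ for every design. Each point
lies in at most three of the sets $J^*$, and $\E K_X\le C\cK$. As
$\epsilon2^{m_1}\ge1$, this sum is bounded by \eqref{eq:level} with $m=m_1$.

Finally, $\omega_\eta$ increases with $\eta$, and the intervals
$[2^{2-m},2^{3-m}]$ with $3\le m\le m_1$ lie in $[\epsilon,1]$. Hence
\[
 \sum_{m=3}^{m_1}2^m\norm{\omega_{2^{2-m}}(L)f}
 \le8\int_\epsilon^1\norm{\omega_\eta(L)f}\,\frac{d\eta}{\eta^2}. \qedhere
\]
\end{proof}

\subsection{Lipschitz filters and the conditional risk}
Only Theorem~\ref{thm:general}(ii) uses the next two results. Let
$a=\psi+r^{\min(\rho,1/2)}$ and
\[
 M(t,y)=(1+t)(1+y)\,
 \frac{\varphi(t)\psi(y)-\psi(t)\varphi(y)}{(t-y)\,a(y)}\,\one\{t\ne y\}.
\]
By \cite[Lemma C.6]{LCCL}, for a Lipschitz filter the kernel $M$ is a Schur
multiplier of norm at most $Cp$ on the Schatten class $\mathfrak S_p$, for all
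$2\le p<\infty$. Grothendieck's theorem \cite[Theorem 5.1]{Pisier} states that a
kernel whose finite submatrices are Schur multipliers of norm at most $m$ for the
operator norm has the form $\langle\mathsf a(t),\mathsf b(y)\rangle$ with
$\norm{\mathsf a}\le1$ and $\norm{\mathsf b}\le m$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
By \eqref{eq:lipmod}, $\cI_V\le C\epsilon^2\VKR$. Choose $c>0$ with $\psi\ge1/2$
on $[0,c]$. Since $u$ is linear in $f$, we treat the eigenvalues in $[0,c]$ and
in $(c,\infty)$ separately. The first part of $f$ has squared norm at most
$4\cB$. By \eqref{eq:lipmod} and the preceding proof, it contributes at most
$C\cK\epsilon^2\log^2(e/\epsilon)\cB$ to $\norm u_*^2$.

Now let $f$ be carried by the set $\Sigma$ of eigenvalues above $c$. We have
$|\Sigma|\le C\cN_1$. A matrix $Z$ with columns indexed by $\Sigma$ satisfies
$\norm Z\le\norm Z_{\mathfrak S_p}\le|\Sigma|^{1/p}\norm Z$. Taking $p=2\ell$
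shows that $M$, restricted to $[0,\kappa^2]\times\Sigma$, has Schur norm at most
$C\ell$. Thus $M(t,y)=\sum_l\mathsf a_l(t)\mathsf b_l(y)$ there, with finitely
many terms, $\sum_l\mathsf a_l^2\le1$ and $\sum_l\mathsf b_l^2\le C\ell^2$. For
$t\ne y$,
\[
 (1+t)q^{[1]}(t,y)=F(t)\psi(y)+(1-r(y))\,a(y)M(t,y).
\]
Hence \eqref{eq:u} and Cauchy--Schwarz in $l$ give
\[
 \norm{\hH^{1/2}u}\le A\,\fd(\psi(L)f)
 +\Bigl(\sum_l\fd\bigl([(1-r)a\mathsf b_l](L)f\bigr)^2\Bigr)^{1/2}.
\]
Lemma~\ref{lem:design}(c) yields $\norm u_*^2\le C\cK\epsilon^2\ell^2\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
The proofs of Theorems~\ref{thm:smooth}(ii) and~\ref{thm:general} use $\Lambda$
and $\cK$ only through Lemma~\ref{lem:design}(b),(c) and the bound
$\epsilon^2\le1/12$. Insert $\one_{\mathcal G}$ in every expectation and use
Lemma~\ref{lem:design}(d) instead.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
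The hypotheses give $\PP(\mathcal G^c)\to0$ and $\epsilon\log(e/\epsilon)\to0$,
so Theorems~\ref{thm:general}(ii) and~\ref{thm:cond} apply. For the last claim,
note that $\cN_q\le A^2\cN_1$ and $\VKR\le\sigma^2\cN_1/n$. The first condition
in \eqref{eq:old} thus gives $\epsilon^2\ell\to0$ and $\epsilon^2\VKR=o(\cV)$.
The second gives $\epsilon^2\ell^2\mathcal S=o(\cV)$. Eventually
$\cN_q\le A^2\cL_\lambda\le n$, so the third gives
$\cL_\lambda\log(e+1/\lambda)=o(n)$.
\end{proof}

\section{Lower Bounds}\label{app:lower}

\subsection{Kernels of rank one}
Let $\mu\{1\}=p=1-\mu\{0\}$ and $k(x,x')=\lambda_1xx'/p$. Then
$T_X=\lambda_1Z/(np)$ with $Z\sim\operatorname{Bin}(n,p)$, and
$\cL_\lambda\asymp1/p$.

\begin{proof}[Proof of Corollary~\ref{cor:krr}]
The upper bound is Theorem~\ref{thm:smooth}(i) with $\Eseq=\EKR$. Conversely,
suppose that $n\lambda/\kappa^2\to\theta<\infty$ along a subsequence. Take
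$p=\lambda/\kappa^2$, $\lambda_1=\lambda$, $f^*=e_1$ and $\sigma=1$. Then
$\Eseq\to1/4$ and $\mathsf B_X=(1+Z/(np))^{-2}$. If $\theta=0$, then
$\E\mathsf B_X\to1$. If $\theta>0$, then $Z$ has a Poisson limit, and
$\lim\E\mathsf B_X>1/4$ by the strict Jensen inequality.
\end{proof}

For hard cutoff take $f^*=0$, $p\le1/2$, $np\to\infty$ and
$\lambda_1=\lambda(1+b/\sqrt{np})$, where $b>0$ is fixed. Given any $C$, the
window $W_{C\epsilon}$ is empty once $b$ is large. By the central limit theorem,
$T_X<\lambda$ with probability bounded away from zero. On that event
$\Enp(X)=0$, whereas $\Eseq=\sigma^2/n$.

\subsection{Kernels of rank two}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\mu\{\pm1\}=p/2$ and $\mu\{0\}=1-p$. Take $e_1=|x|/\sqrt p$ and
$e_2=x/\sqrt p$, with eigenvalues $\lambda_1=M\lambda$ and $\lambda_2=a\lambda$,
where $a=1/(8A+8)$. For $M\ge1$ the stated bounds on $\cL_\lambda$ and $\kappa^2$
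hold. In the basis $u_1,u_2$,
\[
 T_X=\begin{pmatrix}\lambda_1U&\sqrt{\lambda_1\lambda_2}\,V\\
   \sqrt{\lambda_1\lambda_2}\,V&\lambda_2U\end{pmatrix},\qquad
 U=\frac{\sum_i|x_i|}{np},\quad V=\frac{\sum_ix_i}{np}.
\]
Let $t_+\ge\lambda_1U$ and $t_-\le\lambda_2U$ be its eigenvalues. For
$f^*=f_1^*e_1$, the noiseless estimator is $f_1^*\lambda_1^{-1/2}q(T_X)u_1$. Its
coefficient along $e_2$ is $f_1^*\lambda_2V\,q^{[1]}(t_+,t_-)$.

On the event $\mathcal A=\{1/2\le U\le2\}$ we have $|q(t_-)|\le1/4$ and
$t_+-t_-\le4M\lambda$. If $M_0$ is large, we also have $q(t_+)\ge3/4$. Therefore
\[
 \mathsf B_X\ge\Bigl(\frac{af_1^*V}{8M}\Bigr)^2\one_{\mathcal A}.
\]
Now $\E[V^2\mid U]=U/(np)$, and $\PP(\mathcal A)\ge1/2$ by Chebyshev's
inequality. So $\E[V^2\one_{\mathcal A}]\ge1/(4np)\ge\epsilon^2/8$. Since
$\BKR=(f_1^*)^2/(M+1)^2$, the claim follows.
\end{proof}

\subsection{A fixed kernel with polynomial decay}\label{app:glue}
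Fix $M,a$ as above and $b,D>0$. The input space is the disjoint union of $[0,1]$
and two-point blocks indexed by $m\ge1$. On $[0,1]$, let $\mu$ be half of Lebesgue
measure, and use the eigenfunctions $2\cos(\pi jx)$ with eigenvalues
$(D/j)^\beta$. Block $m$ has mass $p_m=2^{-m-1}$. It carries the two
eigenfunctions of the preceding proof, with eigenvalues $M\lambda^{(m)}$ and
$a\lambda^{(m)}$, where $\lambda^{(m)}=bp_m^{1/\alpha}$.

This kernel is bounded because $\alpha\le1$. The blocks add $O(\log(1/t))$ to the
counting function, so $N_L(t)\sim Dt^{-1/\beta}$. The inequality
$y/(y+t)\le(y/t)^\alpha$ bounds the leverage on each block by $Ct^{-\alpha}$. The
same bound holds on $[0,1]$ because $\alpha\ge1/\beta$. Hence \eqref{eq:poly}
holds. Note that $T_X$ is block diagonal.

\section{Scale Verification and Proofs for Applications}

Assume \eqref{eq:poly}, $\lambda\to0$ and $n\lambda^\alpha\to\infty$. Then
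$\Lambda\lesssim\lambda^{-\alpha}=o(n)$ and
$\cK\lesssim\log^{2/\alpha}(1/\lambda)$. An admissible filter has $q\ge1/2$ on
$[C\lambda,\infty)$ and $|q|\le C(1-r)$. Therefore
\[
 \cV\asymp\VKR\asymp\lambda^{-1/\beta}/n .
\]
If $\cK>1$, then $n\lesssim\lambda^{-\alpha}\log(1/\lambda)$. Consequently
\begin{equation}\label{eq:K}
 \cK\,\one\{\cK>1\}\,\lambda^{s'}=o(\cV)\qquad\text{for every }s'>\alpha-1/\beta .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
(i) Put $s'=\min(s,2\rho,1)>\alpha-1/\beta$. On $\mathcal F_s(R)$ we have
$\cB\lesssim\mathcal S\lesssim\lambda^{s'}$. Apply
Theorem~\ref{thm:general}(ii). Its first term is $o(\cV)$. So is the second,
which is $\lambda^{s'-\alpha}/n$ up to powers of $\log(1/\lambda)$. The third is
$o(\cB)$ when $\cK=1$, and $o(\cV)$ otherwise by \eqref{eq:K}.

(ii) Use the kernel of Appendix~\ref{app:glue} with $M\ge2$, and choose $m=m(n)$
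so that $\lambda=\lambda^{(m)}$ tends to zero with $n\lambda^\alpha\to\infty$.
Let $f^*$ be $R(M\lambda)^{s/2}$ times the first eigenfunction of block $m$. Then
$\cB=0$, and $\E\mathsf V_X\sim\cV$ by Proposition~\ref{prop:var}. The proof of
Proposition~\ref{prop:lower} gives
$\E\mathsf B_X\gtrsim\lambda^{s-\alpha}/n\gtrsim\cV$.

(iii) Here \eqref{eq:logcond} holds eventually and $\epsilon\to0$. Summing over
$j$ gives $\norm{w(L)f^*}^2\asymp\lambda^s\asymp\cB$. By \eqref{eq:lipmod},
$\cI_B\lesssim\epsilon^2\log^2(e/\epsilon)\cB$ and $\cI_V\lesssim\epsilon^2\cV$.
Apply Theorem~\ref{thm:general}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cutoff}]
(i) Here $F(t)=(1+\lambda/t)\one\{t\ge\lambda\}$, so for $\delta\le1$,
\[
 \omega_\delta(t)\le Cr(t)\bigl(\delta+\one\{|\tau(t)-\log2|\le\delta\}\bigr).
\]
For $j\notin W_\eta$ we have $|\tau(\lambda_j)-\log2|\ge\eta/3$. Hence
$\Omega_j\le C\epsilon/\eta$, and these coordinates contribute at most
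$C(\eta^{-1}+\log(1/\epsilon))\norm{r(L)f^*}$ to the integral in $\cI_B$. For
$j\in W_\eta$ use $\omega_\delta\le2$. The claim follows from
Theorem~\ref{thm:general}(i).

(ii) Fix $\eta\le1/2$. For small $\lambda$ we have
$|W_\eta|\le C\eta\lambda^{-1/\beta}$ and
$\sum_{W_\eta}(f_j^*)^2\le C\eta\lambda^s$. Also $\cB\asymp\lambda^s$ and
$\norm{w(L)f^*}^2\lesssim\lambda^s+\lambda^{3/2}$. If $\cK>1$, all terms in (i)
that contain $\cK$ are $o(\cV)$ by \eqref{eq:K}. If $\cK=1$, the last term in (i)
is at most
\[
 o(\cB)+C_\eta\lambda^{1/2}(\log n)^2/n,
\]
because $1/(2n)\le\epsilon^2\le\kappa^2/(n\lambda)$. The second summand is
$o(\cV)$ when $\lambda\le n^{-1/(2s)}$, and $o(\cB)$ otherwise. Thus
$\limsup\E\Delta^2/\Eseq\le C\eta$, and we let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinsker}]
Put $\lambda=\lambda^*$ and $\zeta_j=\min\{1,(\lambda/\lambda_j)^{s/2}\}$. If $G$
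is absolutely continuous and vanishes on $[0,1]$, then
$\sum_jG(\lambda_j/\lambda)=\int_1^\infty N_L(\lambda v)G'(v)\,dv$. Dominated
convergence and the choice of $\lambda^*$ give
\[
 \frac{\sigma^2}{n}\sum_j(1-\zeta_j)^2\sim\gamma R^2\lambda^s,\qquad
 \frac{\sigma^2}{n}\sum_j\zeta_j(1-\zeta_j)\sim R^2\lambda^s .
\]
Note also that
$(\gamma+1)R^2\lambda^s=C_{\mathsf{Pin}}n^{-\gamma/(\gamma+1)}$.

\emph{Upper bound.} The Pinsker filter is Lipschitz with $\rho=\min(s/2,1)$. Its
largest sequence bias over $\mathcal F_s(R)$ is $R^2\lambda^s$, so
$\sup\Eseq\sim(\gamma+1)R^2\lambda^s$. The condition $s>\alpha-1/\beta$ is
equivalent to $n\lambda^\alpha\to\infty$, and Corollary~\ref{cor:poly}(i) applies.

\emph{Lower bound.} We follow the Bayesian argument of \cite[Appendix E]{LCCL},
which works for all $s>0$. Fix $\delta\in(0,1)$. For $\lambda_j>\lambda$ draw
independent $f_j^*\sim N(0,v_j)$ with
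$v_j=(1-\delta)(\zeta_j^{-1}-1)\sigma^2/n$, and set the other coefficients to
zero. Let $V=\operatorname{diag}(v_j)$ and $\Phi=(e_j(x_i))_{i,j}$. By convexity,
the Bayes risk satisfies
\[
 \E\Tr\bigl(V^{-1}+\sigma^{-2}\Phi^{\mathsf T}\Phi\bigr)^{-1}
 \ge\sum_j\frac{1}{v_j^{-1}+n/\sigma^2}
 \ge(1-\delta)\frac{\sigma^2}{n}\sum_j(1-\zeta_j)
 \sim(1-\delta)(\gamma+1)R^2\lambda^s .
\]
The variable $Q=\sum_j\lambda_j^{-s}(f_j^*)^2$ is a weighted sum of independent
$\chi_1^2$ variables. Its weights are $O(\lambda^{1/\beta})$ and their sum tends
to $(1-\delta)R^2$. So $\E Q^2=O(1)$, and Bernstein's inequality gives
$\PP(Q>R^2)\le\exp(-c_\delta\lambda^{-1/\beta})$. Projecting an estimator onto
the closed convex set $\mathcal F_s(R)$ does not increase its risk on that set,
and it makes the loss at most $C(1+Q)$. The Bayes risk is therefore at most
$\mathfrak R_n+C\,\PP(Q>R^2)^{1/2}$. Let $n\to\infty$ and then
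$\delta\downarrow0$.

\emph{The range $s\le\alpha-1/\beta$.} Use the kernel of Appendix~\ref{app:glue},
and choose $m$ with $1/(4n)<p_m\le1/(2n)$. Consider the two targets equal to
$\pm R(M\lambda^{(m)})^{s/2}$ times the first eigenfunction of block $m$. With
probability at least $1/2$ no sample point falls in this block, and the data then
have the same law under both targets. Hence
\[
 \mathfrak R_n\ge\tfrac12R^2(Mb)^s(4n)^{-s/\alpha}.
\]
In this range $s/\alpha\le\gamma/(\gamma+1)$. Since $C_{\mathsf{Pin}}$ does not
depend on $b$, taking $b$ large finishes the proof.
\end{proof}

\end{document}
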